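# The exceptional set in the Boutin–Kemper theorem has codimension n − m − 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutin and Kemper proved that, for $n\ge m+2$, the $n$-point configurations in $\mathbb R^m$ not determined by their unlabeled distances lie in a hypersurface. We prove that for every $m\ge2$ and all sufficiently large $n$, these configurations have codimension exactly $n-m-1$. We also show how all ambiguities of nearly maximal dimension arise.

## 1. Introduction

A *configuration* is a tuple $p\in(\mathbb R^m)^n$; repeated points are allowed. Write $d(x,y)=|x-y|^2$. Let $D(p)$ be the multiset of the $d(p_i,p_j)$ with $i<j$, and let $D(X,Y)$ be the multiset of the $d(x,y)$ with $x\in X$, $y\in Y$.

Configurations $p,q$ are *homometric* if $D(p)=D(q)$, and *congruent* if they differ by an isometry and a relabeling. Call $p$ *reconstructible* if every configuration homometric to it is congruent to it. Let $\mathcal N_{m,n}$ be the set of non-reconstructible configurations.

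**Previous results.** Boutin and Kemper [1] proved that $\mathcal N_{m,n}$ has codimension at least $1$ for $n\ge m+2$, and later gave a reconstructibility test [2]. Families of exceptions appear in [1,7].

Gortler, Theran and Thurston [6] showed that, for generic $p$ and $m\ge2$, the unlabeled edge lengths of any generically globally rigid graph suffice. Garamvölgyi, Gortler and Jordán [5] strengthened this to the setting where the number of vertices is not given. These results reduce the data needed, but still assume that all coordinates are algebraically independent.

Edidin and Suresh [3] proved that generic points on a sphere are determined among configurations on that sphere. They note (§3.5) that their result does not exclude non-spherical competitors. To my knowledge, no general lower bound on the codimension better than $1$ was known.

**New results.**

**Theorem 1.** For every $m\ge2$ there is $n_0(m)$ such that for all $n\ge n_0(m)$,
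$$\dim\mathcal N_{m,n}=(m-1)n+m+1 .$$
Thus $\mathcal N_{m,n}$ has codimension exactly $n-m-1$.

The set $\mathcal N_{m,n}$ is semialgebraic over $\mathbb Q$, so its dimension is the largest transcendence degree of one of its points. Hence $p$ is reconstructible whenever its coordinates satisfy at most $n-m-2$ independent algebraic conditions, whatever those conditions are. This number is best possible.

We identify a family of points with its counting measure.

**Theorem 2.** For every $m\ge 2$ there is $\varepsilon>0$ such that the following holds for large $n$. Let $p,q$ be homometric and non-congruent, with $\operatorname{trdeg}\mathbb Q(p)\ge(m-1-\varepsilon)n$. After applying an isometry to $q$, the signed measure $\mu=p-q$ satisfies one of the following:

1. its support has two points;
2. $\tau\mu=-\mu$ for a hyperplane reflection $\tau$;
3. $m=2$ and $\tau\mu=-\mu$ for a rotation $\tau$.

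**Corollary 3.** Let $S\subset\mathbb R^m$, $m\ge2$, be an irreducible real algebraic set of dimension $m-1$. If $n$ is large in terms of $m$ alone, a generic configuration in $S^n$ is reconstructible among all configurations in $\mathbb R^m$.

For spheres and large $n$, this settles the point left open in [3].

Unlike [1], we work only over $\mathbb R$. The threshold $n_0(m)$ comes from Ramsey theory and is not optimized. For $m+2\le n<n_0(m)$ we prove only the inequality "$\ge$" in Theorem 1.

## 2. Preliminaries

Throughout, $m\ge2$. A *field* means a subfield of $\mathbb R$ of finite transcendence degree that is algebraically closed in $\mathbb R$. Such a field is real closed. An object is *over* $F$ if it is defined over $F$.

For an indexed family $S$ of points, $F\langle S\rangle$ is the smallest field containing $F$ and their coordinates. Put
$$\dim(S/F)=\operatorname{trdeg}_F F\langle S\rangle,\qquad \delta(S/F)=m|S|-\dim(S/F).$$
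We omit $F$ when it is the field of real algebraic numbers. The *defect* $\delta$ is nondecreasing in both $S$ and $F$, and
$$\delta(S\sqcup T/F)=\delta(S/F)+\delta(T/F\langle S\rangle).$$
A point is *generic* over $F$ if its dimension is $m$, and *high* if its dimension is at least $m-1$. Points are *independent* if their dimensions add.

We use two standard facts.

**(F1)** If $x$ lies on a sphere or hyperplane over $F$, then $\delta(x/F)\ge1$. If it lies on two different ones, then $\delta(x/F)\ge2$.

**(F2)** The *locus* of a tuple $z$ over $F$ is the real zero set of its ideal over $F$. The $F$-points of the locus are Zariski dense in it. If $z$ keeps its dimension over $E\supset F$, its ideal over $E$ is generated by its ideal over $F$. (The extension $F(z)/F$ is regular, so freeness implies linear disjointness.)

In particular, suppose a high point keeps its dimension over $E$ and lies on a sphere or hyperplane over $E$. Then this sphere or hyperplane is its locus, and is over $F$.

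For a finitely supported signed measure $\mu$, let $\mu_x$ be its image under $a\mapsto d(x,a)$. Write $\tau_H$ for reflection in the hyperplane $H$.

**Lemma 4.** Let $\mu\ne0$ have total mass zero and be supported on points over $F$. Suppose $x$ is high over $F$ and $\mu_x$ is supported in $F$. Then $x$ lies on a hyperplane $H$ over $F$ with $\tau_H\mu=-\mu$, and $\mu_x=0$.

*Proof.* By (F1), at most one $a\in\operatorname{supp}\mu$ has $d(x,a)\in F$. The mass of any other $a$ must cancel, so $x$ lies on the bisector $H$ of two support points. By (F1), $x$ lies on no other sphere or hyperplane over $F$. So no $d(x,a)$ lies in $F$, and $\mu_x=0$. Moreover, $d(x,a)=d(x,b)$ exactly when $b\in\{a,\tau_Ha\}$. Hence $\tau_H\mu=-\mu$. ∎

**Lemma 5.** Let $a_i,b_i$ ($1\le i\le s$, $s\ge3$) be points over $F$, with the $a_i$ distinct. Suppose $x$ is generic over $F$, $\delta(\{x,y\}/F)\le2$, and $d(x,a_i)=d(y,b_i)$ for all $i$. Then $a_i\mapsto b_i$ preserves distances. If the $a_i$ are not collinear, then $m=2$ and $y=\varphi x$, where $\varphi$ is the isometry with $\varphi a_i=b_i$.

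*Proof.* By (F1), $\delta(x/F\langle y\rangle)\ge2$. So equality holds and $y$ is generic. The numbers $t_i=d(x,a_i)$ lie in $F\langle x\rangle\cap F\langle y\rangle$, so they have transcendence degree at most $2$ over $F$. They are distinct, so the $b_i$ are distinct.

Take any three indices, say $1,2,3$. The numbers $\xi_i=t_i-t_1$ ($i=2,3$) are affine functions of $x$, and also of $y$. They are algebraically dependent exactly when $a_1,a_2,a_3$ are collinear, and exactly when $b_1,b_2,b_3$ are.

If $a_3-a_1=\lambda(a_2-a_1)$, then $\xi_3-\lambda\xi_2=\lambda(\lambda-1)d(a_1,a_2)$. This relation determines $\lambda$ and $d(a_1,a_2)$, so the two triples are congruent.

In the non-collinear case $m=2$, since otherwise $t_1,t_2,t_3$ would be independent. Then $t_1$ is a polynomial in $\xi=(\xi_2,\xi_3)$ with quadratic part $\frac14\xi^TG^{-1}\xi$, where $G$ is the Gram matrix of $a_2-a_1,a_3-a_1$. Again the triples are congruent. Finally, $\varphi x$ and $y$ have equal distances to three non-collinear points of the plane, so they coincide. ∎

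**Lemma 6.** Let $x$ be generic and $x'$ high, independent over $F$. Suppose $F\langle y\rangle=F\langle x\rangle$, $F\langle y'\rangle=F\langle x'\rangle$ and $d(x,x')=d(y,y')$. Then there is a unique isometry $g$ over $F$ with $gx=y$, and it satisfies $gx'=y'$.

*Proof.* By (F2), $d(x,u)=d(y,v)$ for every $F$-point $(u,v)$ of the locus of $(x',y')$.

Suppose these $u$ affinely span $\mathbb R^m$. Subtracting equations gives $x=Ly+c$ over $F$. Since $y$ is generic, $d(Ly+c,u)=d(y,v)$ forces $L$ to be orthogonal. This gives $g$.

Otherwise the $u$ are Zariski dense in a hyperplane $H$. An affine dependency $\sum\lambda_iu_i=0$, $\sum\lambda_i=0$ over $F$ gives $y\cdot\sum\lambda_iv_i\in F$, so $\sum\lambda_iv_i=0$. Thus $v=\alpha(u)$ with $\alpha$ affine, and $d(x,u)=d(y,\alpha(u))$ on all of $H$. Comparing quadratic parts shows that $\alpha$ is isometric. Extend it to an isometry $g$ over $F$. Then $g^{-1}y\in\{x,\tau_Hx\}$; replace $g$ by $g\tau_H$ if necessary.

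Uniqueness holds because $x$ is generic. Finally, $d(x,x')=d(x,g^{-1}y')$ with $x$ generic over $F\langle x'\rangle$, so $gx'=y'$. ∎

## 3. The cost of reflecting part of a configuration

The following bound holds for families of every size.

**Proposition 7.** Let $\tau$ be a reflection in a hyperplane or in a point, over $F_0$. Let $X,Y$ be nonempty finite families with $X\cap\tau X=Y\cap\tau Y=\emptyset$ and $D(X,Y)=D(\tau X,Y)$. Then
$$\delta(X\sqcup Y/F_0)\ge|X|+|Y|-1.$$

*Proof.* The hypothesis is symmetric in $X$ and $Y$. Put $V=X\sqcup Y$, call its members *vertices*, and use induction on $|V|$. If $|V|=2$, then $y$ lies on the bisector of $x$ and $\tau x$. Now let $|V|\ge3$ and suppose that $\delta(V/F_0)\le|V|-2$.

Give each pair $(x,y)\in X\times Y$ a positive *label* of value $d(x,y)$ and a negative label of value $d(\tau x,y)$. Fix a value-preserving bijection, the *matching*, between positive and negative labels. A subset of $V$ is *balanced* if its positive and negative labels have the same multiset of values.

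**Step 1: a maximal subset.** Choose $M$ maximal among the proper subsets of $V$ that meet both $X$ and $Y$ and satisfy $\delta(M/F_0)\ge|M|-2$. Any pair $\{x,y\}$ qualifies, so $M$ exists. Put $F=F_0\langle M\rangle$ and $U=V\setminus M$. Then $\delta(U/F)\le|U|$, and maximality gives
$$\delta(T/F)\le|T|-1\qquad(\emptyset\ne T\subsetneq U).\tag{1}$$

Suppose $U=\{v\}$, say with $v\in Y$. Lemma 4, applied to $X-\tau X$ and $v$, shows that $M$ is balanced and $\delta(v/F)=1$. Induction then gives $\delta(V/F_0)\ge|V|-1$, a contradiction. So $|U|\ge2$, and by (1) every vertex of $U$ is generic over $F$.

The set $M$ is not balanced. Otherwise induction would give $\delta(M/F_0)\ge|M|-1$, and adding one vertex would contradict maximality.

**Step 2: relations.** Call a label *long* if both its vertices lie in $U$. A *spoke* is a pair $(v,a)$, where $v\in U$ and $a$ is the location of $z$ or of $\tau z$, for some $z\in M$ on the side opposite to $v$. Its value is $d(v,a)\notin F$. Different spokes at one vertex have different values. Labels giving the same spoke have the same sign, since $X\cap\tau X=Y\cap\tau Y=\emptyset$.

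At each $v\in U$, *mark* two spokes $(v,a)$ and $(v,\tau a)$. We select true equations, called *relations*, of the following four types. Here $v,v',v''\in U$ are distinct, $a,b,c$ are over $F$, and $\theta\in\{1,\tau\}$.

| Type | Equation |
|---|---|
| A | $d(v,a)=d(v',b)$ |
| B | $d(v,a)=d(v,\theta v')$ |
| C | $d(v,\theta v')=c$ |
| D | $d(v,a)=d(v',\theta v'')$ |

The selection is as follows.

- Group the spokes by value. In each group of at least two spokes, take a spanning tree of type A relations.
- If a marked spoke is alone in its group, choose a label giving it. This label must be matched to a long label. Take the resulting relation, of type B or D.
- Since $M$ is unbalanced, at least two labels within $M$ are matched to labels not within $M$. The latter have values in $F$, so they are long. Take two such relations, of type C.

Regard a relation as a hyperedge on its vertices in $U$. Give types A, B, C weight $2$ and type D weight $1$. A group of $s\ge2$ spokes contributes weight $2(s-1)\ge s$. So the total weight $W$ satisfies
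$$W\ge2|U|+4.\tag{2}$$

**Step 3: $|U|\ne2$.** Suppose $U=\{x,y\}$. Both long labels have values in $F$. Hence the marked spokes at $x$ satisfy $d(x,a)=d(y,b)$ and $d(x,\tau a)=d(y,b')$, with $b,b'$ over $F$.

For a hyperplane reflection, let $h$ be the signed distance to the mirror. Taking differences gives $h(x)h(y)\in F$ and $0\ne4h(a)h(x)=\ell(y)$, with $\ell$ affine over $F$. So $h(y)\ell(y)\in F$, contradicting genericity of $y$.

For a point reflection, put its center at $0$. Taking sums gives $|x|^2+|y|^2\in F$ and $|x|^2=|y|^2+\ell(y)$ with $\ell$ affine over $F$. This again contradicts genericity.

So $|U|\ge3$. By (1), no vertex of $U$ is algebraic over $F$ and one other vertex.

**Step 4: circuits.** We use Lorea's hypergraphic matroid [9]. A set of hyperedges is independent if each nonempty subset $R$ satisfies $|R|\le|V(R)|-1$, where $V(R)$ is the set of vertices it covers. Circuits satisfy $|R|=|V(R)|$.

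Call a set of relations *admissible* if:

- each long label is used at most once;
- each spoke in a relation of type B or D is marked and is used only once;
- the type A relations form a forest on the spokes.

Our selected set and its subsets are admissible.

*Claim. If an admissible set $R$ is independent, or is a circuit with a vertex of degree at most $2$, then $\delta(V(R)/F)\ge|R|$.*

Use induction on $|R|$. In both cases some vertex $w$ has degree $1$ or $2$. Each relation at $w$ puts $w$ on a sphere or hyperplane over the field generated by $F$ and the other vertices. If these are different, apply (F1) to $w$ and induction to the remaining relations, which are independent.

We check when two of them can coincide. Different spokes and long labels at $w$ give different centers, by (1). Hyperplanes arise only from type B relations with spoke at $w$. Suppose the bisector of $a,\theta v$ equals that of $\tau a,\theta'v'$. Then $v$ determines $v'$, so $v=v'$ and $\theta\ne\theta'$. The bisector is then $\tau$-invariant, which is impossible for generic $v$.

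The only remaining case is that of two type A relations through the same spoke at $w$. Replace them by the equation between their other two spokes. The result is admissible, with one fewer vertex and one fewer relation. It is independent or a circuit, as $R$ was. If it is a circuit, it contains a two-vertex relation, and so has a vertex of degree at most $2$. Induction, together with the defect of at least $1$ contributed by $w$, proves the claim.

Combining the claim with (1) gives:

**(∗)** *Every circuit not covering all of $U$ consists of type D relations, and all its degrees equal $3$.*

**Step 5: the relations inside any nonempty $T\subsetneq U$ have weight at most $2(|T|-1)$.**

Let $r$ be the matroid rank. By (∗), the two-vertex relations are coloops among the relations inside $T$. So it suffices to show $|R|\le2r(R)$ for sets $R$ of type D relations inside $T$. Let $R$ be a minimal counterexample. Then $|R|=2r(R)+1$, and $R$ has no coloops.

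For $w\in V(R)$, let $R-w$ be the set of relations avoiding $w$. By (∗), any two relations at $w$ can be added to an independent subset of $R-w$. Hence $r(R-w)\le r(R)-2$. If $R-w$ has $c$ coloops, minimality gives $|R-w|\le2r(R-w)-c$. Therefore $\deg w\ge5+c$.

The average degree is less than $6$, so some $w$ has degree $5$. For any such $w$, the set $R-w$ has rank $r(R)-2$ and has no coloops.

Consider the connected components $K$ of $R-w$ on the vertex set $V(R)\setminus\{w\}$. Each has rank $|K|-1$. Indeed, fix a basis and call a vertex set $Z$ tight if it contains $|Z|-1$ basis elements. Fundamental circuits have tight vertex sets, they cover all relations, and intersecting tight sets have tight union.

Any three relations at $w$, together with a basis of $R-w$, contain a circuit. By (∗) it contains all three. Summing its degrees over $K$ shows that these three relations have a total number of incidences with $K$ divisible by $3$. It follows that all five relations at $w$ have the same number of vertices in $K$. This number is not $2$: otherwise two of them and a basis for $K$ would be dependent, contrary to (∗). So there are two components, the *sides* of $w$, each of which meets every relation at $w$ once.

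Choose $w$ of degree $5$ and a side $K$ with $|K|$ minimal. The degrees in $R$ of the vertices of $K$ sum to at most $6(|K|-1)+5$. So some $w'\in K$ has degree $5$. If $K\ne\{w'\}$, some relation at $w'$ lies inside $K$, and it meets both sides of $w'$. A side of $w'$ not containing $w$ is then a proper subset of $K$, a contradiction. Thus $K=\{w'\}$.

Let $K'$ be the other side of $w$, and put $F'=F\langle K'\rangle$. Step 4 gives $\delta(K'/F)\ge|K'|-1$. So by (1), $\delta(\{w,w'\}/F')\le2$.

Each of the five relations has its spoke at $w$, at $w'$, or in $K'$. Each possibility occurs at most twice, since a vertex has two marked spokes and a pair has at most two long labels. After possibly interchanging $w$ and $w'$, we therefore have
$$d(w,a)=d(w',b),\quad d(w,\tau a)=d(w',b'),\quad d(w,b'')=d(w',a'),\quad d(w,\theta w')\in F',$$
with $a,a'$ over $F$ and $b,b',b''\in K'\cup\tau K'$.

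Since $b\ne b'$, we have $\delta(w'/F'\langle w\rangle)\ge2$. So $w$ is generic over $F'$. The points $a,\tau a,b''$ are not collinear, because $b''$ is generic over $F$. By Lemma 5, $w'=\varphi w$ for an isometry $\varphi$ over $F'$ with $\varphi a=b$ and $\varphi\tau a=b'$.

As $d(w,\theta\varphi w)\in F'$, the map $\theta\varphi$ is a translation. Hence $\theta b-\theta b'=a-\tau a$ is over $F$. If $b,b'$ come from different vertices, this contradicts (1). Otherwise $b'=\tau b$, and it contradicts genericity of $b$. This completes Step 5.

**Step 6: conclusion.** Put $u=|U|$. By (∗), no two two-vertex relations have the same vertex set.

If $u=3$, say $U=\{x,x',y\}$, the two type C relations occupy the pairs $xy$ and $x'y$. Every long label involves $y$. So a marked spoke at $y$ lies in a relation of type A or B, which occupies one of the same pairs. This is a contradiction.

Let $u\ge4$, and let $W_2\ge4$ be the total weight of the two-vertex relations. Summing Step 5 over the subsets of size $u-1$ gives
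$$(u-3)W+W_2\le2u(u-2).$$
By (2), this forces $u=4$, $W_2=4$, and weight exactly $4$ on every triple.

By (∗), a triple containing a type C relation cannot also contain two type D relations. So it contains both type C relations. But a pair lies in two triples, while two distinct pairs lie together in at most one. This contradiction proves the proposition. ∎

## 4. Almost all distances are matched locally

Let $p,q$ be homometric, and fix a length-preserving bijection between their edges. We treat their $2n$ points as distinct indexed objects. Over a field $F$, say that $x$ and $y$ are in the same *class* if $F\langle x\rangle=F\langle y\rangle$.

We choose $F$ by an analogue of the energy-increment argument from regularity lemmas. Put
$$\Phi(F)=\sum_x\dim(x/F)+\#\{\text{classes over }F\}.$$
Given a positive integer $\kappa$, choose $F$ minimizing $\kappa\operatorname{trdeg}F+\Phi(F)$. Then
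$$\operatorname{trdeg}F\le2(m+1)n/\kappa.$$

By minimality, an extension of $F$ of transcendence degree $t$ lowers the dimension of at most $\kappa t$ points, and at most $2\kappa t$ classes merge with others. Adjoining one point shows that a class of positive dimension has at most $\kappa$ members. So at most $3\kappa^2t$ high points are *disturbed* by such an extension, meaning that their dimension drops or their class merges.

From now on, dimensions and classes of points are over this $F$ unless stated otherwise. An edge $xx'$ is *local* if its matched edge can be written $yy'$, with $y$ in the class of $x$ and $y'$ in the class of $x'$.

**Lemma 8.** Fix $m$, $\kappa$ and $\eta>0$. For large $n$, at most $\eta n^2$ edges between high points of $p$ are nonlocal. The same holds for $q$.

*Proof.* We use two classical theorems.

- For fixed $T$ and $\gamma>0$, a graph with $n$ vertices and at least $\gamma n^2$ edges contains $K_{T,T}$ if $n$ is large [8].
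- For every $t$ there is $T$ such that any function on a $T\times T$ grid is, on some $t\times t$ subgrid, constant, injective, or an injective function of one coordinate. This follows from the canonical Ramsey theorem for pairs [4].

Suppose there are more than $\eta n^2$ such edges. Sample $s=\lfloor\eta n/(4\kappa m)\rfloor$ points of $p$ uniformly and independently. Each sample loses dimension over the earlier ones with probability at most $\kappa ms/n\le\eta/4$. Discard those samples, and those that are not high. The remaining set $S$ is independent. Its expected number of nonlocal edges is at least $\eta s(s-1)-\eta s^2/4\ge\eta s^2/2$. Fix an $S$ with at least this many.

The edges of $q$ matched to these contain a large complete bipartite graph. View it as a grid. Each cell determines two points of $S$, the endpoints of its matched edge, ordered by index. Pass to a $t\times t$ subgrid on which both endpoint functions have one of the canonical forms above, with $t$ large in terms of $m$ and $\kappa$.

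The values of these $t^2$ edges have transcendence degree at most $2mt$, since they involve only $2t$ points of $q$. On the other hand, the edge values of any forest on $S$ are algebraically independent over $F$. To see this, remove leaves one at a time and use (F2): a high point is not the center of a sphere over $F$. So the $t^2$ edges cover at most $4mt$ points of $S$. For $t>4m$, neither endpoint function is injective.

The edges are distinct, so one endpoint depends on the row and the other on the column. We obtain independent high points $x_i,x'_j$ of $p$ and points $y_i,y'_j$ of $q$ ($1\le i,j\le t$) such that each $x_ix'_j$ is nonlocal and is matched to $y_iy'_j$.

Below, "almost all" allows a number of exceptions bounded in terms of $m$ and $\kappa$. Any $m$ independent high points are affinely independent. So any point is algebraic over them and its distances to them.

Let $E$ be generated over $F$ by $m$ of the pairs $(x_i,y_i)$. Then $x'_j$ is over $E\langle y'_j\rangle$, so $y'_j$ is high whenever $x'_j$ is undisturbed by $E$. By symmetry, almost all $y_i$ are high. We can therefore choose the $m$ pairs greedily so that their $y_i$ are also high and independent.

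With this choice, $E\langle x'_j\rangle=E\langle y'_j\rangle$ for all $j$. So $x'_j$ and $y'_j$ are in the same class for almost all $j$. By symmetry, $x_i$ and $y_i$ are in the same class for almost all $i$. Hence some $x_ix'_j$ is local, a contradiction. ∎

## 5. Proof of Theorem 2

For homometric, non-congruent $p,q$, write
$$p=A+C,\qquad q=B+C,\qquad \mu=A-B,$$
where $A$ and $B$ have disjoint supports and $|A|=|B|=k\ge1$. Homometry says that
$$D(A,C)+D(A)=D(B,C)+D(B),\quad\text{that is,}\quad\sum_{x\in C}\mu_x=D(B)-D(A).\tag{3}$$

Given an ordering of $C$ and a field $E$, the *loss* of $x$ is its defect over $E$ and the earlier points. The losses sum to $\delta(C/E)$.

**Lemma 9.** Suppose $A$ is over $E$, and either all of $B$ or two distinct points of $B$ are over $E$. Then $\delta(C/E)\ge|C|$. Consequently
$$\dim p\le\operatorname{trdeg}E+(m-1)(n-k).$$

*Proof.* Choose distinct $c_1,c_2\in\operatorname{supp}\mu$ over $E$, taking both from $B$ unless all of $B$ is over $E$. Let $x\in C$ be generic over $E$. By (3), $d(x,c_i)=d(x_i,c'_i)$ for some $x_i\in C$ and some $c'_i\ne c_i$ over $E$. Genericity gives $x_i\ne x$.

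In a uniformly random ordering, each $x_i$ precedes $x$ with probability $1/2$. By (F1), the expected loss of $x$ is at least $1$. A nongeneric point always has loss at least $1$. ∎

Now assume the hypotheses of Theorem 2. Implied constants depend only on $m$. Take $\varepsilon$ small, $\kappa=\lceil1/\varepsilon\rceil$, and then $n$ large. Choose $F$ as in §4, so that $\operatorname{trdeg}F=O(\varepsilon n)$. Labeled distances determine $p$ up to isometry, so $\dim q\ge\dim p-\binom{m+1}2$. Thus
$$\dim(p/F),\ \dim(q/F)\ \ge\ (m-1)n-O(\varepsilon n).\tag{4}$$
In particular, each configuration has at least $n/2-O(\varepsilon n)$ high points.

Call a high point *good* if at most $\varepsilon n$ of its edges to high points are nonlocal, and *bad* otherwise. By Lemma 8 with $\eta=\varepsilon^2$, there are at most $4\varepsilon n$ bad points. A good point has a local edge, so its class meets both configurations.

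### Case I: some good generic point has exactly one point of the other configuration in its class

By symmetry, let these be $x\in p$ and $y\in q$. For all but $O(\varepsilon n)$ high points $x'$ of $p$, the edge $xx'$ is local and $x,x'$ are independent. By Lemma 6, one isometry $g$, determined by $gx=y$, sends all these $x'$ to points of $q$ with distinct indices.

Replace $q$ by $g^{-1}q$. Then $A$ has $O(\varepsilon n)$ high points, so $\dim A\le(m-2)k+O(\varepsilon n)$. Apply Lemma 9 to the field generated by $A$ and at most two points of $B$. It gives $\dim p\le(m-1)n-k+O(\varepsilon n)$. Hence $k=O(\varepsilon n)$.

Let $E$ be the field generated by $A$ and $B$. Then $\delta(C/E)\le(1+O(\varepsilon))|C|<\frac76|C|$. Let $C_0$ be the set of distinct points of $C$, with multiplicities $w_x$. Each repeated copy contributes defect $m\ge2$, so
$$\delta(C_0/E)<\tfrac76|C_0|.\tag{5}$$

Suppose none of the conclusions of Theorem 2 holds. In particular, $|\operatorname{supp}\mu|\ge3$. Call distinct $x,x'\in C_0$ *partners* if $\mu_x$ and $\mu_{x'}$ share an atom outside $E$. By (3), every atom of $\mu_x$ outside $E$ is shared with a partner. Order $C_0$ uniformly at random. There are four kinds of points, with dimensions now taken over $E$.

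*(a) $x$ has dimension at most $m-2$.* Its loss is at least $2$.

*(b) $x$ has dimension $m-1$.* By Lemma 4, $x$ has a partner. Its loss is at least $1$, and at least $2$ when that partner is earlier. Its expected loss is at least $3/2$.

*(c) $x$ is generic and has at least two partners.* Choose three atoms of $\mu_x$ and a partner for each, not all the same. By (F1), the loss is at least the number of these atoms whose partner is earlier, capped at $2$. With three distinct partners, this has expectation $(0+1+2+2)/4=5/4$. With two, it has expectation $\frac13\cdot2+\frac16\cdot2+\frac16\cdot1=7/6$.

*(d) $x$ is generic and has exactly one partner $x'$.* Then $d(x,a)=d(x',\varphi a)$ for a permutation $\varphi$ of $\operatorname{supp}\mu$, and $w_x\mu(a)=-w_{x'}\mu(\varphi a)$. Summing absolute values gives $w_x=w_{x'}$, so $\varphi\mu=-\mu$. Also $x$ is the only partner of $x'$, so such pairs are disjoint.

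If $\delta(\{x,x'\}/E)\le2$, Lemma 5 shows that $\varphi$ is isometric, and that $\operatorname{supp}\mu$ is collinear or $m=2$. In the first case $\varphi$ extends to a hyperplane reflection. In the second it extends to an isometry fixing the centroid of the support, hence to a reflection or rotation. Both were excluded. So the losses of $x$ and $x'$ sum to at least $3$.

Counting the pairs in (d) jointly and all other points singly contradicts (5). This settles Case I.

### Case II: every good generic point has at least two points of the other configuration in its class

For a class $c$, let $a(c)$ be its dimension, and let $P_c,Q_c$ be its points in $p,q$. For classes meeting $p$, put $s(c)=(m-1)|P_c|-a(c)$. By (4), $\sum s(c)\le O(\varepsilon n)$.

We have $s(c)\ge0$ unless $a(c)=m$ and $|P_c|=1$. In that event $s(c)=-1$, and $c$ contains a bad point by the case assumption. Hence $s(c)=0$ for all but $O(\varepsilon n)$ classes meeting $p$. The same holds for $q$.

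A class with $s(c)=0$ is high, so it meets both configurations unless its points are bad. Thus all but $O(\varepsilon n)$ classes are of one of two kinds:

- *single*: $a(c)=m-1$ and $|P_c|=|Q_c|=1$;
- *double*: $m=a(c)=2$ and $|P_c|=|Q_c|=2$.

By (4), there are at least $n/3$ such classes, and
$$\sum_ca(c)-\dim(p,q/F)=O(\varepsilon n).\tag{6}$$

Call a class *isolated* if it keeps its dimension when any $m+4$ other classes are adjoined to $F$. In a random ordering, a non-isolated class loses dimension over the earlier classes with probability at least $1/(m+5)$. By (6), only $O(\varepsilon n)$ classes are non-isolated. So there are $m+2$ isolated single classes or seven isolated double classes.

By (F2), such a class $c$ has the following property.

**(†)** *If $xz$ is an edge with $x\in c$ and $z\notin c$, its matched edge has an endpoint in $c$, unless the locus of $x$ is a sphere centered at $z$. This exception cannot occur if $x$ is generic or $z$ is high.*

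**Single classes.** Let $\{x_i,y_i\}$, $1\le i\le m+2$, be isolated single classes. By (†), $d(x_i,x_j)=d(y_i,y_j)$. One of the $x_i$, say $x$, lies in the affine hull of the others; let $\{x,y\}$ be its class. There is an isometry $g$, over the field generated by $F$ and the other $m+1$ classes, with $gx_i=y_i$ for those classes. It also satisfies $gx=y$.

Apart from the exceptions in (†), edges $xz$ are matched to edges $yz'$, and conversely. For these, $d(x,z)=d(x,g^{-1}z')$. By isolation and (F2), either $z=g^{-1}z'$ or the locus of $x$ is the bisector of these two points. For the same reason, an exception on either side requires the locus of $x$ to be a sphere, centered at $z$ or $g^{-1}z'$ respectively.

If the locus of $x$ is not a hyperplane, then $p-g^{-1}q$ is supported on at most one point. It has mass zero, so it vanishes, contrary to non-congruence. So the locus is a hyperplane $H$, and $g^{-1}q$ arises from $p$ by reflecting some points in $H$. This is conclusion 2.

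**Double classes.** For $x\in P_c$, let $G(x)$ be the set of isometries over $F$ taking $x$ into $Q_c$. It has at most two elements. By (†) and Lemma 6, $G(x)\cap G(x')\ne\emptyset$ whenever $x,x'$ lie in different isolated double classes.

At most three such classes, with $P_c=\{x_1,x_2\}$, can have $G(x_1)\cap G(x_2)=\emptyset$. Indeed, four would give four different partitions of one four-element set into two pairs. The same holds with $p$ and $q$ interchanged.

So among seven classes there is one for which an isometry over $F$ takes both points of $P_c$ into $Q_c$, and another takes both points of $Q_c$ into $P_c$. One of them identifies $P_c$ and $Q_c$ as multisets. After moving $q$ by an isometry over $F$, we may assume $P_c=Q_c=\{x_1,x_2\}$.

Cancel the edge inside $c$ from $D(p)=D(q)$. By isolation, no edge with exactly one endpoint in $c$ has the same value as an edge with none. Hence $\mu_{x_1}+\mu_{x_2}=0$.

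Each $x_i$ is generic over any six points of $\operatorname{supp}\mu$. So $d(x_1,a)=d(x_2,\varphi a)$ for a permutation $\varphi$ of the support with $\varphi\mu=-\mu$. If the support has two points, conclusion 1 holds. Otherwise apply Lemma 5 to each triple of support points, over the field generated by $F$, the triple and its image. It shows that $\varphi$ is isometric, which gives conclusion 2 or 3. ∎

## 6. Proofs of Theorem 1 and Corollary 3

### The upper bound

Let $p\in\mathcal N_{m,n}$. We must show that $\dim p\le(m-1)n+m+1$. We may assume $\dim p\ge(m-1)n$. Choose $q$ as in Theorem 2, and keep the notation $A,B,C,k$.

*Two-point support.* Here $\dim(A,B)\le2m$. Lemma 9 gives $\dim p\le2m+(m-1)(n-1)$, as required.

*A planar rotation $\tau$ with $\tau^2\ne1$.* The finite set $\operatorname{supp}\mu$ is $\tau$-invariant and avoids the center, so $\tau$ has finite order. Also $B=\tau A$ and $\tau^2A=A$. So $A$ and $B$ are algebraic over the center and at most $k/2$ points. Lemma 9 gives $\dim p\le(2+k)+(n-k)=n+2$.

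*A hyperplane reflection or planar half-turn $\tau$.* This is over a field $F_0$ of transcendence degree at most $m$. We have $B=\tau A$ and $A\cap\tau A=\emptyset$. Write $C=Y+Z$, where $\tau Z=Z$ and $Y\cap\tau Y=\emptyset$. Then $Y\ne\emptyset$, since otherwise $q=\tau p$. Equation (3) becomes
$$D(A,Y)=D(\tau A,Y).\tag{7}$$
Proposition 7 gives $\delta(A\sqcup Y/F_0)\ge|A|+|Y|-1$. In $Z$, each fixed point has defect at least $1$, and each pair $\{z,\tau z\}$ has defect at least $m\ge2$. Thus $\delta(p/F_0)\ge n-1$, and
$$\dim p\le m+mn-(n-1)=(m-1)n+m+1 .$$

### The lower bound

We extend the planar example of [1]. Let $n\ge m+2$. Choose general points $a,b$ and a general hyperplane $H$ through their midpoint. In suitable orthonormal coordinates on $\mathbb R\times\mathbb R\times\mathbb R^{m-2}$,
$$a=(\alpha,\beta,0),\qquad b=(-\alpha,-\beta,0),\qquad H=\{(0,s,u)\}.$$
Choose general points $x_1,\dots,x_{n-3}\in H$ and $z=(h,0,u)$. Put
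$$p=(a,b,z,x_1,\dots,x_{n-3}),\qquad q=(\tau_Ha,\tau_Hb,z,x_1,\dots,x_{n-3}).$$
Passing from $p$ to $q$ swaps the lengths of $az$ and $bz$ and preserves all other lengths.

The squared distances in $p$ are distinct polynomials in the parameters, so they are generically distinct. A congruence would therefore induce exactly this transposition of edges. But a vertex permutation fixing the edges $ab$, $ax_1$ and $zx_1$ also fixes $az$. Hence $p\in\mathcal N_{m,n}$.

The family has
$$2m+(m-1)+(m-1)(n-2)=(m-1)n+m+1$$
parameters. Generically $p$ determines them, because the midpoint and the $n-3\ge m-1$ points $x_i$ span $H$. This completes the proof of Theorem 1. ∎

### Proof of Corollary 3

Let $S$ be over $F_0$. It suffices to treat $p\in S^n$ with $\dim(p/F_0)=(m-1)n$. Suppose $p$ is not reconstructible, and apply Theorem 2.

Let $E\supset F_0$ have relative transcendence degree $O(1)$. The random-order argument after (6) shows that all but $O(1)$ points of $p$ keep dimension $m-1$ over $E$ and any three other points. Call these points *typical*.

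In the two-point case, $k=1$. For a rotation with $\tau^2\ne1$, we have $k=\dim(A/F_0)\le2+k/2$, so $k\le4$. In both cases take $E=F_0\langle A,B\rangle$ and a typical $x\in C$. By (3), $\mu_x$ is supported in $E$. By Lemma 4 and (F2), $S$ is a hyperplane and $\tau_S\mu=-\mu$. This is impossible, since $A\subset S$.

In the remaining case take $E=F_0\langle\tau\rangle$ and use (7). A typical point of $Z$ would be fixed by $\tau$. Then $S$ would be the mirror of $\tau$, again contradicting $A\subset S$. So some typical point $y$ lies in $A$ or $Y$; by the symmetry of (7), say in $Y$.

Take $x\in A$ and write $d(x,y)=d(\tau x',y')$ with $x'\in A$, $y'\in Y$. If $y'\ne y$, then (F2) makes $S$ a sphere centered at $x$. If $y'=y$, it makes $S$ the bisector of the distinct points $x$ and $\tau x'$. Both contradict $x\in S$. ∎
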